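# Sharp size conditions for defects in periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a=a_0+b$, where $a_0$ is a periodic elliptic coefficient and $b$ is a defect. We determine the optimal conditions on the size of $b$ for three properties: the existence of sublinear correctors, the $O(\varepsilon)$ interior $H^1$ estimate for the two-scale expansion, and the translation-uniform $O(\varepsilon)$ estimate in $L^2$. The conditions are sufficient for systems with bounded measurable coefficients in every dimension $d\ge2$. For scalar equations they cannot be weakened, whatever the periodic background. This extends the theories of localized defects and of exponentially rare defects to their natural limits, and settles their critical cases.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$ and $m\ge1$. Let $a_0$ and $a=a_0+b$ be measurable fields of linear maps on $\mathbb R^{m\times d}$, both satisfying
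$$|a(y)|\le\Lambda,\qquad a(y)\xi\cdot\xi\ge\lambda|\xi|^2 .$$
We assume that $a_0$ is $\mathbb Z^d$-periodic. We assume neither symmetry nor continuity. Write $Q_k=k+(-\frac12,\frac12)^d$, and let $(f)_{x,r}$ denote the average of $f$ over $B_r(x)$.

Let $\chi_\xi$ be the mean-zero periodic corrector of $a_0$, and set
$$P\xi=\xi+\nabla\chi_\xi,\qquad \bar a=\int_{Q_0}a_0P,\qquad \bar L=-\nabla\cdot\bar a\nabla .$$
A star marks the same objects for the transpose $a_0^T$. We measure the defect by
$$d\mu=|b|\rho\,dy,\qquad \rho=1+|P|^2+|P^*|^2 .$$
One always has $\mu(Q_k)\le C\|b\|_{L^\infty(Q_k)}$. If $a_0$ is Hölder continuous, then $\rho$ is bounded and $d\mu$ is comparable to $|b|\,dy$.

A *corrector* of $a$ in the direction $\xi$ is a function $w_\xi\in H^1_{\rm loc}(\mathbb R^d;\mathbb R^m)$ such that
$$\nabla\cdot a(\xi+\nabla w_\xi)=0,\qquad (|w_\xi|^2)_{0,R}=o(R^2)\quad\text{as }R\to\infty .$$
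We normalize it by $(w_\xi)_{0,1}=0$.

Let $\Omega$ be a bounded $C^{1,1}$ domain, let $\Omega_1\Subset\Omega$ be open, and let $0<\varepsilon\le\frac12$. For $f\in L^2(\Omega)$, let $u^\varepsilon,\bar u\in H^1_0(\Omega)$ solve
$$-\nabla\cdot a(x/\varepsilon)\nabla u^\varepsilon=f,\qquad \bar L\bar u=f .$$
With $(e_\alpha)$ the standard basis of $\mathbb R^{m\times d}$, put
$$\mathcal R^\varepsilon=u^\varepsilon-\bar u-\varepsilon\sum_\alpha w_{e_\alpha}(\cdot/\varepsilon)V_\alpha .$$
Here $V=\nabla\bar u$ if $m=1$. For systems, $V$ is the usual mollification of $\nabla\bar u$ at scale $\varepsilon$, defined in Section 5. We say that *the expansion has rate $\ell(\varepsilon)$* if, for all $f$ and $\varepsilon$,
$$\|\mathcal R^\varepsilon\|_{L^2(\Omega)}+\|\nabla\mathcal R^\varepsilon\|_{L^2(\Omega_1)}\le C\ell(\varepsilon)\|f\|_{L^2(\Omega)} .$$

### 1.2. Previous results

**Localized defects.** Blanc, Le Bris and Lions [4, 5, 6] constructed correctors for Hölder coefficients with $b\in L^p$, $p<\infty$. Blanc, Josien and Le Bris [3] proved the rate $\varepsilon^{\min(1,d/p)}$ for $m=1$, $d\ge3$ and $p\ne d$. At $p=d$ they obtain every power below $1$. A computation linearized about the Laplacian identifies this exponent as critical [3, 5].

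**Defects rare at infinity.** Goudey [11] introduced classes $\mathcal B^p\supset L^p$ of defects that repeat an $L^p$ profile near exponentially spaced points. For Hölder coefficients, $m=1$ and $d\ge3$, he constructed correctors with $\nabla(w_\xi-\chi_\xi)\in\mathcal B^p$. He proved the rate $\varepsilon$ for $p<d$, which includes his main case $p=2$, and the rate $\varepsilon^{d/p}|\log\varepsilon|^{1/p}$ for $p>d$. He left open whether the corrector is bounded when $p=d$, in particular for $\mathcal B^2$ in the plane [11, Remarks 7 and 11].

**Rough coefficients.** Shen and Zhuge [17] obtained bounded correctors and the $O(\varepsilon)$ rate in $L^2$ when a modulus of almost periodicity decays like $R^{-\theta}$ with $\theta>1$. Xu and Niu [19] showed that this $L^2$ rate persists if $(|b|^p)_{0,R}^{1/p}\le C/R$ for a certain $p>2$ depending on the ellipticity and the domain. Braides, Dal Maso and Le Bris [7] proved qualitative homogenization whenever $(|b|)_{0,R}\to0$, without correctors or rates. The recent work [14] treats planar non-divergence equations, again with Hölder $L^p$ defects.

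### 1.3. New results

**Theorem 1 (correctors).** *Suppose that*
$$\int_{\mathbb R^d}\frac{d\mu(y)}{(1+|y|)^d}<\infty. \tag{1.1}$$
*Then for each $\xi$ there is a unique normalized corrector, and $(|\nabla w_\xi-\nabla\chi_\xi|^2)_{0,R}\to0$. Every entire solution of $\nabla\cdot a\nabla u=0$ with $(|u|^2)_{0,R}=O(R^2)$ has the form $\xi x+w_\xi+c$. If $m=1$, then $w_\xi(x)=o(|x|)$ pointwise.*

For $R\ge1$ and $t\ge1$, define
$$N(R)=1+\sup_x\int\frac{R}{R+|x-y|}\,\frac{d\mu(y)}{(1+|x-y|)^{d-1}},\qquad \omega(t)=\sup_x\frac{\mu(B_t(x))}{t^d}.$$
The function $N$ is nondecreasing, and $N(R)/R$ is nonincreasing.

**Theorem 2 (growth and two-scale rate).** *Suppose that $N(1)<\infty$. Then*
$$\|w_\xi\|_{L^2(B_1(x))}\le CN(1+|x|)\,|\xi|,$$
*and the expansion has rate $\varepsilon N(1/\varepsilon)$. If $m=1$, the bound on $w_\xi$ holds pointwise. In particular, if*
$$\sup_x\int\frac{d\mu(y)}{(1+|x-y|)^{d-1}}<\infty, \tag{1.2}$$
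*then the correctors are bounded in this sense and the expansion has rate $\varepsilon$. In that case the measure $|\nabla w_\xi-\nabla\chi_\xi|^2dy$ also satisfies (1.2).*

**Theorem 3 ($L^2$ rate).** *For every defect,*
$$\|u^\varepsilon-\bar u\|_{L^2(\Omega)}\le C\Big(\varepsilon+\varepsilon^2\int_1^{1/\varepsilon}t\,\omega(t)\,dt\Big)\|f\|_{L^2(\Omega)},$$
*where $C$ depends only on $d,m,\lambda,\Lambda,\Omega$.*

To state optimality, fix any sequence $h:\mathbb Z^d\to[0,1]$. Let $\mathcal A_h$ be the set of all bounded, uniformly elliptic $a$ with $\|a-a_0\|_{L^\infty(Q_k)}\le C_ah_k$ for all $k$. If $h$ is the indicator of a set $\mathcal G$, this class consists of all defects placed in the cells indexed by $\mathcal G$.

**Theorem 4 (exact thresholds).** *Let $m=1$, let $a_0$ be any periodic background, and suppose that $0\in\Omega_1$.*

*(i) Every $a\in\mathcal A_h$ has correctors in all directions if and only if*
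$$\sum_k\frac{h_k}{(1+|k|)^d}<\infty .$$

*(ii) The following are equivalent:*

- *(a) Every $a\in\mathcal A_h$ has bounded correctors.*
- *(b) Every $a\in\mathcal A_h$ has correctors, and its expansion has rate $\varepsilon$.*
- *(c) $\displaystyle\sup_n\sum_k\frac{h_k}{(1+|k-n|)^{d-1}}<\infty$.*

*(iii) Every $a\in\mathcal A_h$ satisfies $\|u^\varepsilon-\bar u\|_{L^2}\le C\varepsilon\|f\|_{L^2}$, uniformly over its translates $a(\cdot+n)$, $n\in\mathbb Z^d$, if and only if*
$$\sup_{n}\ \sup_{R\ge1}\ R^{1-d}\sum_{|k-n|\le R}h_k<\infty .$$

*In each case the counterexamples can be chosen of the form $(1+\tau)a_0$, where $\tau$ is a smooth scalar function with bounded derivatives.*

**Corollary 5.** *If $\omega(t)\le Ct^{-\nu}$ for some $\nu>0$, then correctors exist and the following bounds hold.*

| | $\nu>1$ | $\nu=1$ | $\nu<1$ |
|---|---|---|---|
| growth of $w_\xi$ at distance $R\ge2$ | $1$ | $\log R$ | $R^{1-\nu}$ |
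| rate of the expansion | $\varepsilon$ | $\varepsilon\log(1/\varepsilon)$ | $\varepsilon^\nu$ |
| rate of $u^\varepsilon-\bar u$ in $L^2$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon^\nu$ |

*For $m=1$ and every $a_0$, each entry that is worse than in the periodic case is attained.*

*If $a_0$ is Hölder continuous and $1<p<\infty$, every defect in $\mathcal B^p$ satisfies the hypothesis with $\nu=d/p$. If also $m=1$, some Hölder defect in $L^d\subset\mathcal B^d$ has an unbounded corrector, and its expansion does not have rate $\varepsilon$.*

Thus Goudey's existence theorem and his estimates need no continuity of the defect, no limiting profile and no exponential spacing. His logarithm for $p>d$ can be removed, and the boundedness question at $p=d$ has a negative answer. By uniqueness, our corrector coincides with his under his hypotheses.

For a concrete example, let $\beta>1$ and place arbitrary defects in the cells indexed by $(\pm\lfloor n_1^\beta\rfloor,\dots,\pm\lfloor n_d^\beta\rfloor)$, $n\in\mathbb N^d$. Then $\nu=d-d/\beta$, so correctors always exist. The expansion has rate $\varepsilon$ for all such defects exactly when $\beta>d/(d-1)$.

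Theorem 4 concerns conditions on size. An individual defect may behave better because of cancellations.

### 1.4. Method and credit

We rewrite the equation as a constant-coefficient equation with a source. The main step, Lemma 3.1, shows that this source is controlled linearly by the density of the defect. The energy estimate alone gives only the square root of the density.

Several ingredients are known. The rewriting is Tartar's oscillating test function identity, in the form used for the homogenization commutator [10]. The iteration over scales follows the philosophy of [1, 2]. Treating the remainder as quadratic is familiar from low-volume-fraction asymptotics [8]. The smoothing and duality arguments for the periodic problem come from [13, 16, 18, 20].

Condition (1.1) is an analogue at infinity of the Teichmüller–Wittich–Belinskii condition for quasiconformal maps, and of Dini conditions in local regularity theory [9]. For the related radial examples of Gilbarg and Serrin, see [15].

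## 2. Tools

In Sections 2 and 3, constants depend only on $d,m,\lambda,\Lambda$. In Sections 2–4 and 6, the radii $r,s$ range over $\{1,2,4,\dots\}$, while $t$ denotes any positive real number.

### 2.1. Averages

For $f\ge0$, put
$$\langle f\rangle_{x,t}=\int\frac{t\,f(y)}{(t+|x-y|)^{d+1}}\,dy .$$
This quantity changes by a bounded factor if $t$ is doubled or $x$ is moved by $O(t)$. Moreover,
$$c\,(f)_{x,r}\le\langle f\rangle_{x,r}\le C\sum_{s\ge r}\frac rs(f)_{x,s},\qquad \big(\langle f\rangle_{\cdot,t}\big)_{x,2r}\le C\langle f\rangle_{x,r}\quad(t\le r). \tag{2.1}$$
The first two inequalities follow by dyadic decomposition. For the last, the kernel averaged over $B_{2r}(x)$ is at most $Cr^{-d}$ everywhere, and at most $Ct|x-y|^{-d-1}$ when $|x-y|\ge4r$.

Define
$$\delta(x,r)=\langle|b|\rho\rangle_{x,r},\qquad D(x,r)=\sum_{s\ge r}\delta(x,s)\le C\int\frac{d\mu(y)}{(r+|x-y|)^d}.$$
Under (1.1), $D(x,r)$ is finite and decreases to $0$ as $r\to\infty$.

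### 2.2. Frequency decomposition

Fix a real Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ near $0$. Set
$$S_tf=t^{-d}\varphi(\cdot/t)*f,\qquad T_t=S_t-S_{2t}.$$
We apply these operators only to functions whose averages grow at most polynomially, and to their derivatives.

Let $\mathcal M$ be a Fourier multiplier that is smooth away from $0$ and homogeneous of degree $-j$. Then $\mathcal MT_1$ has a Schwartz kernel, so scaling gives
$$|\nabla^lS_tf(x)|\le C_lt^{-l}\langle|f|\rangle_{x,t},\qquad |\mathcal MT_tf(x)|\le C_{\mathcal M}t^j\langle|f|\rangle_{x,t}. \tag{2.2}$$
In particular $|T_tf|\le Ct\langle|\nabla f|\rangle_{\cdot,t}$, because $T_tf=\Delta^{-1}\nabla\cdot T_t\nabla f$.

### 2.3. Corrector identities

We use the following standard facts [16]. The matrix $\bar a$ is elliptic with constant $\lambda$, and $a_0^T$ homogenizes to $\bar a^T$. There are periodic flux correctors $\sigma_\alpha=(\sigma_{\alpha,ljk})\in L^2_{\rm loc}$, skew in $(j,k)$, such that
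$$(\nabla\cdot\sigma_\alpha)_{lj}:=\sum_k\partial_k\sigma_{\alpha,ljk}=\big((a_0P-\bar a)e_\alpha\big)_{lj}.$$
The functions $P$, $P^*$ and $\Xi=1+|\chi|+|\chi^*|+|\sigma|+|\sigma^*|$ have $L^2(Q_0)$ norm at most $C$.

For a smooth matrix field $V$, we abbreviate
$$\chi V=\sum_\alpha\chi_{e_\alpha}V_\alpha,\qquad \chi\nabla V=\sum_\alpha\chi_{e_\alpha}\otimes\nabla V_\alpha,\qquad (\sigma\nabla V)_{lj}=\sum_{\alpha,k}\sigma_{\alpha,ljk}\partial_kV_\alpha .$$
The product rule and skew-symmetry give
$$\nabla(\chi V)=PV-V+\chi\nabla V,\qquad \nabla\cdot(a_0PV)=\nabla\cdot(\bar aV-\sigma\nabla V). \tag{2.3}$$

**Lemma 2.1.** *Let $z\in H^1_{\rm loc}$ and $g\in L^2_{\rm loc}$, and suppose that $q=a_0\nabla z+g$ is divergence free. Then*
$$q=\bar a\nabla z+F+\nabla\cdot H,\qquad \bar Lz=\nabla\cdot(F+\nabla\cdot H), \tag{2.4}$$
*where $F=(P^*)^Tg$ and $|H|\le C\,\Xi\,(|\nabla z|+|g|)$.*

*Proof.* Let $V\in C_c^\infty$. Since $\int q\cdot\nabla(\chi^*V)=0$, we have
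$$\int q\cdot V=\int g\cdot P^*V+\int\nabla z\cdot a_0^TP^*V+\int q\cdot\chi^*\nabla V .$$
By (2.3) for $a_0^T$, the field $a_0^TP^*V-\bar a^TV+\sigma^*\nabla V$ is divergence free. It lies in $L^2$ and has compact support, so it is orthogonal to $\nabla z$. Hence
$$\int(q-\bar a\nabla z-F)\cdot V=\int\big(q\cdot\chi^*\nabla V-\nabla z\cdot\sigma^*\nabla V\big).$$
This defines $H$ and proves the first identity. Its divergence is the second. ∎

The symbol of $\bar L$ is invertible away from $0$. Therefore (2.2) and (2.4) give
$$|T_rz(x)|+r|\nabla T_rz(x)|\le C\big(r\langle|F|\rangle_{x,r}+\langle|H|\rangle_{x,r}\big). \tag{2.5}$$

### 2.4. Local estimates

**Lemma 2.2 (Caccioppoli inequality in $L^1$ form).** *If $z\in H^1(B_{2r}(x))$ solves $-\nabla\cdot a\nabla z=\nabla\cdot g$, then*
$$(|\nabla z|^2)_{x,r}^{1/2}\le Cr^{-1}(|z|)_{x,2r}+C(|g|^2)_{x,2r}^{1/2}.$$

*Proof.* Rescale to $r=1$. Let $\eta$ be a cutoff between the two balls, and put $k=d+2$ and $Y=\eta^kz$. Testing with $\eta^{2k}z$ gives $\|\nabla Y\|_2\le C\|\eta^{k-1}z\|_2+C\|g\|_2$. By the Hölder and Sobolev inequalities,
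$$\|\eta^{k-1}z\|_2\le\|z\|_1^{1/k}\|Y\|_{2+2/d}^{1-1/k}\le C\|z\|_1^{1/k}\|\nabla Y\|_2^{1-1/k}.$$
Young's inequality concludes the proof. ∎

For $m=1$ we also use the De Giorgi–Moser bound [12, Theorem 8.17]. If $\nabla\cdot a(\xi+\nabla w)=0$, then
$$\sup_{B_t(x)}|w|\le C(|w|^2)_{x,2t}^{1/2}+Ct|\xi|. \tag{2.6}$$

## 3. Entire solutions of linear growth

Let $u$ be an entire solution of $\nabla\cdot a\nabla u=0$ such that
$$E(x,r):=\sup_{s\ge r}(|\nabla u|^2)_{x,s}^{1/2}<\infty .$$
Finiteness does not depend on $(x,r)$, and $E(x,2r)\le E(x,r)\le2^{d/2}E(x,2r)$.

Apply Lemma 2.1 with $z=u$ and $g=b\nabla u$, so that $F=(P^*)^Tb\nabla u$. Put
$$\gamma=\gamma(x,r)=\big(\|b\|_\infty\,\delta(x,r)\big)^{1/2}+r^{-3/4}.$$
The Cauchy–Schwarz inequality and (2.1) give
$$\langle|F|\rangle_{x,r}\le C\gamma E(x,r),\qquad \langle|H|\rangle_{x,r}\le CE(x,r). \tag{3.1}$$
The next lemma replaces $\delta^{1/2}$ by $\delta$ in the bound on $F$. It requires no decay of $b$.

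**Lemma 3.1.** *With $E=E(x,r)$,*
$$\big(|\nabla u-P\nabla S_ru|^2\big)_{x,r}^{1/2}\le C\gamma E, \tag{3.2}$$
$$\big(|F-(P^*)^TbP\nabla S_ru|\big)_{x,r}\le C\gamma^2E, \tag{3.3}$$
$$(|F|)_{x,r}\le C\big(\delta(x,r)+r^{-3/2}\big)E. \tag{3.4}$$

*Proof.* Normalize $E=1$. Put $v=S_ru$ and $V=\nabla v$. By (2.4), $\bar Lv=\nabla\cdot f_r$, where $f_r=S_rF+\nabla\cdot S_rH$. By (2.2) and (3.1),
$$|V|+r|\nabla V|\le C,\qquad |f_r|\le C\gamma\qquad\text{on }B_{2r}(x). \tag{3.5}$$

We first estimate $u-v$ in $L^1$. Write
$$u-v=\sum_{j\ge1}T_{2^{-j}}u+\sum_{1\le s<r}T_su .$$
By (2.1) and (2.2), $(|T_{2^{-j}}u|)_{x,2r}\le C2^{-j}$. By (2.5), (2.1) and (3.1), $(|T_su|)_{x,2r}\le C(s\gamma+1)$. Summing gives
$$(|u-v|)_{x,2r}\le C\big(r\gamma+\log(2r)\big)\le Cr\gamma .$$

Now let $z=u-v-\chi V$. Then $(|z|)_{x,2r}\le Cr\gamma$ as well. By (2.3), $\nabla z=\nabla u-PV-\chi\nabla V$ and
$$-\nabla\cdot a\nabla z=\nabla\cdot\big(bPV+a\chi\nabla V-\sigma\nabla V-f_r\big).$$
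By (3.5), the field on the right has mean square at most $C\gamma^2$ on $B_{2r}(x)$. Lemma 2.2 gives $(|\nabla z|^2)_{x,r}\le C\gamma^2$, and (3.2) follows.

Since $(|b|^2|P^*|^2)_{x,r}\le C\gamma^2$, the Cauchy–Schwarz inequality and (3.2) give (3.3). Finally, $(|P^*||b||P||V|)_{x,r}\le C\delta(x,r)$, and this together with (3.3) gives (3.4). ∎

**Lemma 3.2.** *Assume (1.1). There is a matrix $\xi$, depending on $u$, such that for all $x$ and $r$,*
$$E(x,r)\le Ce^{CD(x,r)}|\xi|, \tag{3.6}$$
$$(|\nabla u-P\xi|^2)_{x,r}\le Ce^{CD(x,r)}\big(D(x,r)+r^{-3/2}\big)|\xi|^2. \tag{3.7}$$

*Proof.* Fix $x$ and omit it from the notation. Put
$$\kappa(s)=\delta(s)+\frac1s,\qquad \Phi(r)=\sum_{s\ge r}\kappa(s)E(s).$$
Then $\Phi(r)\le(D(r)+2/r)E(r)$, which tends to $0$. By (2.5), (2.1), (3.1) and (3.4),
$$\sum_{s\ge r}\sup_{B_r(x)}|\nabla T_su|\le C\sum_{s\ge r}\big((|F|)_{x,s}+s^{-1}E(s)\big)\le C\Phi(r).$$
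So $\nabla S_ru$ converges locally uniformly as $r\to\infty$. By (3.5) the limit is a constant matrix $\xi$, and $\sup_{B_r(x)}|\nabla S_ru-\xi|\le C\Phi(r)$. With (3.2), this gives
$$(|\nabla u-P\xi|^2)_{x,r}^{1/2}\le C\gamma E(r)+C\Phi(r). \tag{3.8}$$

Since $\gamma^2\le C\kappa(r)$, Young's inequality yields
$$(|\nabla u|^2)_{x,r}^{1/2}\le\tfrac12E(r)+C\big(|\xi|+\Phi(r)\big).$$
The right side is nonincreasing in $r$. Taking the supremum over larger radii gives $E(r)\le C(|\xi|+\Phi(r))$. Using $E(r)\le2^{d/2}E(2r)$, we obtain
$$|\xi|+\Phi(r)=|\xi|+\Phi(2r)+\kappa(r)E(r)\le\big(1+C\kappa(r)\big)\big(|\xi|+\Phi(2r)\big).$$
Iterating to infinity gives $|\xi|+\Phi(r)\le Ce^{CD(r)}|\xi|$, which proves (3.6). Inserting (3.6) and $\Phi\le(D+2/r)E$ into (3.8) proves (3.7). ∎

**Proof of Theorem 1.** Suppose that an entire solution satisfies $(|\nabla u-P\xi|^2)_{0,R}\to0$. Poincaré's inequality on successive dyadic balls then gives $(|u-\xi x|^2)_{0,R}=o(R^2)$. So $u-\xi x$ is a corrector, and $\xi$ is determined by $u$.

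*Existence.* Let $b_n=b1_{B_n}$ and $a_n=a_0+b_n$. The Lax–Milgram theorem gives $z_n$ with $\nabla z_n\in L^2(\mathbb R^d)$ and
$$-\nabla\cdot a_n\nabla z_n=\nabla\cdot(b_nP\xi).$$
Lemma 3.2, for the coefficient $a_n$, applies to $u_n=\xi x+\chi_\xi+z_n$. The matrix it produces is $\xi$, since $\nabla z_n\in L^2$. As $|b_n|\le|b|$, the bounds (3.6) and (3.7) are uniform in $n$.

After subtracting constants, a subsequence of $u_n$ converges weakly in $H^1_{\rm loc}$. The limit $u$ solves $\nabla\cdot a\nabla u=0$ and satisfies (3.7). Hence $u-\xi x$ is a corrector.

*Uniqueness and the Liouville property.* If $(|u|^2)_{0,R}=O(R^2)$, then $E<\infty$ by Lemma 2.2. By Lemma 3.2, $u-\xi x$ is a corrector for some $\xi$. The difference of two correctors in the same direction is such a solution with $\xi=0$, so it is constant by (3.6).

*Pointwise sublinearity.* For $m=1$, apply (2.6) with $t=\theta|x|$ and $0<\theta<1$. This gives $\limsup_{|x|\to\infty}|w_\xi(x)|/|x|\le C\theta|\xi|$. Let $\theta\to0$. ∎

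## 4. Growth of the corrector and of the flux corrector

In this section $N(1)<\infty$, and constants may also depend on $N(1)$. In particular $D(x,r)\le C$ for all $x$ and $r$.

**Proposition 4.1.** *Let $|\xi|=1$. There is $\Sigma_\xi\in L^2_{\rm loc}$, skew in its last two indices, such that $\nabla\cdot\Sigma_\xi=a(\xi+\nabla w_\xi)-\bar a\xi$ and*
$$\|w_\xi\|_{L^2(B_1(x))}+\|\Sigma_\xi\|_{L^2(B_1(x))}\le CN(1+|x|).$$

*Proof.* Put
$$u=\xi x+w_\xi,\qquad z=w_\xi-\chi_\xi,\qquad q=a\nabla u-a_0P\xi=a_0\nabla z+b\nabla u .$$
The field $q$ is divergence free. Lemma 2.1 applies with the same $F$ as in Section 3, and with a new $H$ satisfying $|H|\le C\,\Xi\,(|\nabla z|+|b||P|)$. By (3.4), (3.6) and (3.7),
$$(|F|)_{x,r}\le C\big(\delta(x,r)+r^{-3/2}\big),\qquad \big(|\nabla z|^2+|b|^2|P|^2\big)_{x,r}\le C\big(D(x,r)+r^{-3/2}\big). \tag{4.1}$$

*Step 1: a sum over scales.* Let $\Gamma(x,r)=r\langle|F|\rangle_{x,r}+\langle|H|\rangle_{x,r}$. We claim that
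$$\sum_r\min(1,R/r)\,\Gamma(x,r)\le CN(R)\qquad\text{for all }x\text{ and all }R\ge1. \tag{4.2}$$
Since $d\ge2$,
$$\sum_s\frac{s\min(s,R)}{(s+t)^{d+1}}\le C\min\big((1+t)^{1-d},\,R(1+t)^{-d}\big).$$
Integrating against $\mu$ with $t=|x-y|$ gives
$$\sum_{r\le R}rD(x,r)\le2\sum_s\min(s,R)\,\delta(x,s)\le CN(R). \tag{4.3}$$
By (2.1) and (4.1), the contribution of $F$ to (4.2) is at most
$$C\sum_s\min(s,R)\big(\delta(x,s)+s^{-3/2}\big)\le CN(R).$$
Since $D$ is nonincreasing in $r$, (2.1) and (4.1) also give
$$\langle|H|\rangle_{x,r}\le C\big(D(x,r)^{1/2}+r^{-3/4}\big)\le C\min\big(1,\ rD(x,r)+r^{-3/4}\big).$$
Use the first bound for $r>R$, and the second bound with (4.3) for $r\le R$. This proves (4.2).

*Step 2: dyadic pieces.* Define the multiplier
$$(\mathcal Kq)_{ljk}=\Delta^{-1}(\partial_kq_{lj}-\partial_jq_{lk}),$$
and set $Z_t=(T_tz,\ \mathcal KT_tq)$. Since $q$ is divergence free, $\nabla\cdot\mathcal KT_tq=T_tq$. By (2.4),
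$$T_tq=\big(I+\bar a\nabla\bar L^{-1}\nabla\cdot\big)T_t(F+\nabla\cdot H).$$
Thus both components of $Z_t$ are multipliers of degree $-1$ applied to $T_t(F+\nabla\cdot H)$. By (2.2),
$$|Z_r(x)|+r|\nabla Z_r(x)|\le C\,\Gamma(x,r).$$
For $t<1$ we use instead $|Z_t|\le Ct\langle|\nabla z|+|q|\rangle_{\cdot,t}$. By (4.1) and Minkowski's inequality, this gives $\sup_x\|Z_t\|_{L^2(B_1(x))}\le Ct$.

*Step 3: summation.* Set
$$Z=\sum_{j\ge1}Z_{2^{-j}}+\sum_{r\ge1}\big(Z_r-Z_r(0)\big).$$
The first series is bounded in $L^2(B_1(x))$, uniformly in $x$. For $|x|\le R$, the second is bounded, by (4.2), by
$$C\sum_{r\le R}\big(\Gamma(x,r)+\Gamma(0,r)\big)+C\sum_{r>R}\frac Rr\,\Gamma(0,r)\le CN(R).$$
The same estimate shows that it converges locally uniformly.

By (4.1), $S_r\nabla z$ and $S_rq$ tend to $0$ locally uniformly as $r\to\infty$. Hence the first component of $Z$ differs from $z$ by a constant, and the second has divergence $q$. The normalization of $w_\xi$ bounds that constant by $C$. Adding the periodic corrector and the periodic flux corrector completes the proof. ∎

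## 5. Convergence rates

Write $g^\varepsilon=g(\cdot/\varepsilon)$ for rescaled coefficients and correctors, and $\|\cdot\|$ for the $L^2(\Omega)$ norm. Normalize $\|f\|=1$. By $H^2$ regularity, $\bar u$ has an extension with $\|\bar u\|_{H^2(\mathbb R^d)}\le C$.

Fix an even mollifier $0\le\zeta\in C_c^\infty(B_1)$, and put $\zeta_\varepsilon=\varepsilon^{-d}\zeta(\cdot/\varepsilon)$. In this section $V=\zeta_\varepsilon*\nabla\bar u$, so that $\|V-\nabla\bar u\|\le C\varepsilon$. By Jensen's inequality, for $g\ge0$,
$$\int g^\varepsilon|\zeta_\varepsilon*\psi|^2\le\int(\zeta*g)^\varepsilon|\psi|^2. \tag{5.1}$$

### Proof of Theorem 3

Fix $f'$ with $\|f'\|=1$. Let $u_0,v_0\in H^1_0(\Omega)$ solve
$$-\nabla\cdot a_0^\varepsilon\nabla u_0=f,\qquad -\nabla\cdot(a_0^\varepsilon)^T\nabla v_0=f'.$$

*Step 1: the periodic problem.* This step is known [13, 16, 18]; we recall the proof. By (2.3), the function $Y=u_0-\bar u-\varepsilon\chi^\varepsilon V$ satisfies
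$$-\nabla\cdot a_0^\varepsilon\nabla Y=\nabla\cdot G,\qquad G=(a_0^\varepsilon-\bar a)(\nabla\bar u-V)+\varepsilon\big(a_0^\varepsilon\chi^\varepsilon\nabla V-\sigma^\varepsilon\nabla V\big). \tag{5.2}$$
By (5.1), $\|G\|\le C\varepsilon$.

Let $\eta$ be a cutoff that equals $1$ near $\partial\Omega$, is supported within distance $\varepsilon$ of $\partial\Omega$, and has $|\nabla\eta|\le C/\varepsilon$. Put $U=\varepsilon\eta\chi^\varepsilon V$, so that $Y+U\in H^1_0(\Omega)$. By the trace inequality, the integral of $|\nabla\bar u|^2$ over the $2\varepsilon$-neighbourhood of $\partial\Omega$ is at most $C\varepsilon$. With (5.1), this gives $\|\nabla U\|\le C\varepsilon^{1/2}$. The energy estimate for $Y+U$ then yields
$$\|\nabla u_0-P^\varepsilon V\|\le C\varepsilon^{1/2}. \tag{5.3}$$

The analogous bound holds for $v_0$. In particular $\|\nabla v_0\|_{L^2(\Omega\cap\operatorname{supp}\eta)}\le C\varepsilon^{1/2}$. Therefore
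$$\Big|\int(Y+U)\cdot f'\Big|=\Big|\int(a_0^\varepsilon\nabla U-G)\cdot\nabla v_0\Big|\le C\varepsilon .$$
Since $f'$ is arbitrary, $\|u_0-\bar u\|\le C\varepsilon$.

*Step 2: comparison.* The energy estimate gives $\|\nabla(u^\varepsilon-u_0)\|\le C\|b^\varepsilon\nabla u_0\|$. Also,
$$\int(u^\varepsilon-u_0)\cdot f'=-\int b^\varepsilon\nabla u^\varepsilon\cdot\nabla v_0 .$$
Consequently,
$$\Big|\int(u^\varepsilon-\bar u)\cdot f'+\int b^\varepsilon\nabla u_0\cdot\nabla v_0\Big|\le C\varepsilon+C\int|b^\varepsilon|^2\big(|\nabla u_0|^2+|\nabla v_0|^2\big). \tag{5.4}$$
It remains to bound $\int|b^\varepsilon||\nabla u_0|^2$; the term with $v_0$ is treated in the same way. By (5.3) and (5.1),
$$\int_\Omega|b^\varepsilon||\nabla u_0|^2\le C\varepsilon+C\int W|\nabla\bar u|^2,\qquad W=\big(\zeta*(|b|\rho)\big)^\varepsilon .$$

*Step 3: a trace inequality.* Let $\mathcal J$ be the kernel of $(1-\Delta)^{-1}$. Schur's test bounds the $L^2$ operator norm of $W^{1/2}(1-\Delta)^{-1}W^{1/2}$ by $\|\mathcal J*W\|_\infty$. Equivalently,
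$$\int W|\psi|^2\le\|\mathcal J*W\|_\infty\|\psi\|_{H^1(\mathbb R^d)}^2 .$$

The kernel $\mathcal J$ is radial, with $0\le-\mathcal J'(t)\le Ct^{1-d}e^{-t/2}$. A covering argument gives $\omega(t')\le C\omega(t)$ for $t'\ge t$. Also $W\le C$, and $\int_{B_t(x)}W\le Ct^d\omega(t/\varepsilon)$ for $t\ge\varepsilon$. Hence
$$\begin{aligned}\mathcal J*W(x)&=\int_0^\infty\big(-\mathcal J'(t)\big)\int_{B_t(x)}W\,dy\,dt\\&\le C\varepsilon^2+C\int_\varepsilon^\infty te^{-t/2}\omega(t/\varepsilon)\,dt\\&\le C\varepsilon^2\Big(1+\int_1^{1/\varepsilon}t\,\omega(t)\,dt\Big).\end{aligned}$$
Take $\psi=\nabla\bar u$, and then take the supremum over $f'$ in (5.4). ∎

### Proof of Theorem 2

The growth bound is Proposition 4.1, and (2.6) makes it pointwise when $m=1$.

Write $N=N(1/\varepsilon)$. The definition of $N$ gives $t\omega(t)\le CN$ for $1\le t\le1/\varepsilon$. So $\|u^\varepsilon-\bar u\|\le C\varepsilon N$ by Theorem 3.

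Put $Y=u^\varepsilon-\bar u-\varepsilon w^\varepsilon V$. Identity (5.2) holds with $(a,w,\Sigma)$ in place of $(a_0,\chi,\sigma)$. Apply Proposition 4.1 and (5.1) with $g=(|w|^2+|\Sigma|^2)1_{\Omega/\varepsilon}$. This gives $\|Y\|+\|G\|\le C\varepsilon N$. Caccioppoli's inequality then gives $\|\nabla Y\|_{L^2(\Omega_1)}\le C\varepsilon N$, which is the assertion for systems.

For $m=1$ we remove the mollification, as in [20]. We have $|w^\varepsilon|\le CN$ on $\Omega$, so $\|\varepsilon w^\varepsilon(\nabla\bar u-V)\|\le C\varepsilon N$. Testing the rescaled corrector equation with $\varepsilon w_{e_i}^\varepsilon\psi^2$ gives
$$\|\nabla(\varepsilon w_{e_i}^\varepsilon\psi)\|\le C\|\psi\|+C\varepsilon N\|\nabla\psi\|$$
for $\psi\in C_c^\infty(\Omega)$, and by density for $\psi\in H^1_0(\Omega)$. Take $\psi=\eta(\partial_i\bar u-V_i)$, where $\eta\in C_c^\infty(\Omega)$ equals $1$ on $\Omega_1$. Then $\|\psi\|\le C\varepsilon$ and $\|\nabla\psi\|\le C$, and the rate follows.

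Finally, under (1.2), estimates (4.1) and (4.3) give, for $|\xi|=1$,
$$\int\frac{|\nabla w_\xi-\nabla\chi_\xi|^2}{(1+|x-y|)^{d-1}}\,dy\le C\sum_r\big(rD(x,r)+r^{-1/2}\big)\le C .$$
This proves the last assertion. ∎

## 6. Proof of Theorem 4

Since $\mu(Q_k)\le Ch_k$ for $a\in\mathcal A_h$, all the sufficiency statements follow from Theorems 1–3. We now prove necessity. Throughout this section $m=1$.

### 6.1. Test defects and test functions

The corrector equation gives $\bar a=\int_{Q_0}(P^*)^Ta_0P$. We can therefore fix $\phi\in C_c^\infty(Q_0)$, with $0\le\phi\le1$, such that
$$\hat a:=\int_{Q_0}\phi\,(P^*)^Ta_0P\qquad\text{satisfies}\qquad\hat a\xi\cdot\xi\ge\tfrac\lambda2|\xi|^2 .$$
Put $\xi^i=\hat a^{-1}e_i$. For a sequence $\tau$ with $|\tau_k|\le\theta h_k$, where $0<\theta\le\frac12$, consider the defect
$$b=\sum_k\tau_k\,\phi(\cdot-k)\,a_0 .$$
Then $a_0+b\in\mathcal A_h$, with ellipticity constants $\lambda/2$ and $2\Lambda$. The constants $c,C$ below do not depend on $\theta$ or $\tau$.

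Let $u=\xi^i\cdot x+w$ be an entire solution, and let $z$ be either $u$ or $w-\chi_{\xi^i}$. Lemma 2.1 applies with
$$F=(P^*)^TbP\xi^i+F',\qquad F'=(P^*)^Tb\,(\nabla u-P\xi^i).$$
The first term has integral $\tau_ke_i$ over $Q_k$. Testing (2.4) with $\psi\in C_c^\infty$ therefore gives
$$\Big|\sum_k\tau_k\partial_i\psi(k)\Big|\le\Big|\int z\bar L\psi\Big|+\int|F'||\nabla\psi|+C\int|H||\nabla^2\psi|+C\sum_k|\tau_k|\sup_{Q_k}|\nabla^2\psi|. \tag{6.1}$$

We use a truncated fundamental solution of $\bar L$ as test function. Let $A$ be the symmetric part of $\bar a$, and put
$$[y]=(A^{-1}y\cdot y)^{1/2},\qquad X(y)=\frac{A^{-1}y}{[y]^d}.$$
Then $|X(y)|\asymp|y|^{1-d}$. By Euler's relation for homogeneous functions, $|\nabla X(y)|\asymp|y|^{-d}$.

For dyadic $R\ge4$, choose $\eta_R\in C_c^\infty((1,2R))$ with $0\le\eta_R\le1$, equal to $1$ on $[2,R]$, and with $|\eta_R^{(l)}(t)|\le C_lt^{-l}$. Set
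$$\psi_R(y)=-\int_{[y]}^\infty\eta_R(t)\,t^{1-d}\,dt .$$
This function is smooth and supported in $B_{CR}$. It satisfies $\nabla\psi_R=\eta_R([y])X$ and $\bar L\psi_R=-\eta_R'([y])[y]^{1-d}$. Hence
$$|\nabla^l\psi_R|\le C_l(1+|y|)^{2-d-l}\quad(l\ge1),\qquad |\bar L\psi_R|\le C\big(1_{B_C}+R^{-d}1_{B_{CR}}\big). \tag{6.2}$$

### 6.2. Necessity in (i)

Suppose that $J(R):=\sum_{|k|\le R}h_k(1+|k|)^{-d}$ tends to infinity. For a small $c$, the $d^2$ sets $\{k\ne0:|\partial_jX_i(k)|\ge c|k|^{-d}\}$ cover $\mathbb Z^d\setminus\{0\}$. The series diverges on one of them. Fix that pair $(i,j)$ and replace $h$ by its restriction to that set. Put
$$\tau_k=\theta h_k\operatorname{sgn}\partial_jX_i(k).$$

Assume that a corrector $w$ exists in the direction $\xi^i$. By Lemma 2.2, $E(0,r)$ is finite, and it is at most $C$ for large $r$. Since $\varphi$ is a Schwartz function and $w$ is sublinear,
$$\sup_{B_r}|\nabla S_ru-\xi^i|=\sup_{B_r}|\nabla S_rw|\le C\sum_{s\ge r}\frac rs\,\frac{(|w|)_{0,s}}s\longrightarrow0 .$$
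As $\|b\|_\infty\le C\theta$, estimate (3.3) gives, for all large $r$,
$$(|F'|)_{0,r}\le C\theta\,\delta(0,r)+Cr^{-3/2}. \tag{6.3}$$

Apply (6.1) with $z=u$ and $\psi=\partial_j\psi_R$, and let $R\to\infty$. Each region where $\eta_R$ varies contributes $O(1)$ to the left side. So the left side is at least $c\theta J(R)-O(1)$.

On the right, the first term equals $|\int\partial_ju\,\bar L\psi_R|$, which is $O(1)$ by (6.2). The third and fourth terms are $O(1)$ by (3.1) and the bound $|\nabla^2\psi|\le C(1+|y|)^{-d-1}$.

The second term is at most $C\sum_{r\le CR}(|F'|)_{0,r}$. Now
$$\sum_{r\le CR}\frac r{(r+|y|)^{d+1}}\le C\min\big((1+|y|)^{-d},\,R(1+|y|)^{-d-1}\big),$$
so $\sum_{r\le CR}\delta(0,r)\le C\theta J(R)+O(1)$. With (6.3) we arrive at
$$c\theta J(R)\le C\theta^2J(R)+O(1).$$
For small $\theta$ this is a contradiction. ∎

### 6.3. Necessity in (ii)

**Lemma 6.1.** *There is a constant $K$ with the following property. Let $\xi^i\cdot x+w$ be an entire solution for the defect associated with $\tau$, and let $n\in\mathbb Z^d$. Put*
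$$M=1+\sup_{B_{KR}(n)}|w|,\qquad \beta_r^2=r^{-d}\sum_{|k-n|\le Kr}\tau_k^2 .$$
*Then*
$$\Big|\sum_k\tau_k\,\partial_i\psi_R(k-n)\Big|\le CM+C\sum_{r\le KR}\big(r\beta_r^2+M\beta_r\big). \tag{6.4}$$

*Proof.* Translate so that $n=0$. Choose a power of two $K\ge2+\sqrt d$ such that $\psi_R$ is supported in $B_{KR/4}$.

The function $z=w-\chi_{\xi^i}$ solves $-\nabla\cdot a\nabla z=\nabla\cdot(bP\xi^i)$, and $(|b|^2\rho)_{0,2r}\le C\beta_r^2$. For $r\le KR/2$, Lemma 2.2 gives
$$(|\nabla z|^2)_{0,r}^{1/2}\le C(M/r+\beta_r).$$
Since $F'=(P^*)^Tb\nabla z$, it follows that
$$(|F'|)_{0,r}\le C\beta_r(M/r+\beta_r),\qquad (|H|)_{0,r}\le C(M/r+\beta_r).$$
Apply (6.1) with $\psi=\psi_R$. By (6.2), its four terms are bounded respectively by
$$CM,\qquad C\sum_r r(|F'|)_{0,r},\qquad C\sum_r(|H|)_{0,r},\qquad C\sum_r\beta_r,$$
where the sums run over $r\le KR/2$. This gives (6.4). ∎

**Proof that (a) implies (c).** Consider the compact metrizable space $\mathcal X=\prod_k[-\theta h_k,\theta h_k]$. For an integer $M\ge1$, let $\mathcal X_M$ be the set of $\tau$ for which the corrector equations in the directions $\xi^1,\dots,\xi^d$ have solutions bounded by $M$.

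Each $\mathcal X_M$ is closed. Indeed, convergence in $\mathcal X$ implies locally uniform convergence of the coefficients, and Lemma 2.2 gives weak $H^1_{\rm loc}$ compactness of the solutions.

By (a), these sets cover $\mathcal X$. By Baire's theorem, one of them has an interior point $\tau^0$. So there is a finite set $S$ such that every $\tau\in\mathcal X$ agreeing with $\tau^0$ on $S$ belongs to $\mathcal X_M$.

Fix $n$, $L$ and $i$, and define
$$\tau_k=\begin{cases}\tau^0_k,&k\in S,\\ \theta h_k\operatorname{sgn}X_i(k-n),&k\notin S,\ 0<|k-n|\le L,\\ 0,&\text{otherwise.}\end{cases}$$
Put $J=\sum_{0<|k-n|\le L}h_k|k-n|^{1-d}$. We have $M\beta_r\le r\beta_r^2+M^2/r$, and
$$\sum_rr\beta_r^2\le C\sum_k\tau_k^2(1+|k-n|)^{1-d}\le C\theta^2J+C\,\#S .$$
Taking $R$ large in (6.4) therefore gives
$$\theta\sum_{0<|k-n|\le L}h_k|X_i(k-n)|\le C\theta^2J+C(M^2+\#S).$$
Summing over $i$, we obtain $c\theta J\le C\theta^2J+C(M^2+\#S)$. If $\theta$ was chosen small enough, this bounds $J$ independently of $n$ and $L$. That is (c). ∎

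The implication from (b) to (a) follows from the next lemma by letting $\varepsilon\to0$, since $0\in\Omega_1$.

**Lemma 6.2.** *Let $a$ be a scalar coefficient that has correctors. Suppose that, for some $\varepsilon$, one has $\|\nabla\mathcal R^\varepsilon\|_{L^2(\Omega_1)}\le M\varepsilon\|f\|$ for all $f$. If $\varepsilon B_3(x_0)\subset\Omega_1$, then*
$$\sup_{B_1(x_0)}|w_{e_i}|\le C(1+M).$$

*Proof.* Fix $\psi\in C_c^\infty(B_3)$ with $\psi(y)=y_i$ on $B_2$. Take $\bar u(x)=\varepsilon^2\psi(x/\varepsilon-x_0)$ and $f=\bar L\bar u$. Then $\|f\|\le C\varepsilon^{d/2}$, and the energy estimate gives
$$\|\nabla u^\varepsilon\|+\|\nabla\bar u\|\le C\varepsilon^{1+d/2}.$$
The corrector term in $\mathcal R^\varepsilon$ is $\varepsilon^2Y(x/\varepsilon)$, where $Y=\sum_jw_{e_j}\partial_j\psi(\cdot-x_0)\in H^1_0(B_3(x_0))$. The hypothesis therefore gives $\|\nabla Y\|_{L^2(\mathbb R^d)}\le C(1+M)$. Since $Y=w_{e_i}$ on $B_2(x_0)$, Poincaré's inequality and (2.6) finish the proof. ∎

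### 6.4. Necessity in (iii)

Take $\tau_k=\theta h_{k+n}$. As $n$ varies, these sequences give the translates of one coefficient in $\mathcal A_h$. Fix $\bar u\in C_c^\infty(\Omega)$, extended by zero, with $\nabla\bar u=e_1$ near $0$. Let $f=f'=\bar L\bar u$, and put
$$I=\varepsilon^d\sum_kh_{k+n}|\nabla\bar u(\varepsilon k)|^2 .$$

For $m=1$ the operator $\bar L$ is self-adjoint. So (5.3) and its adjoint version give
$$\|\nabla u_0-P^\varepsilon\nabla\bar u\|+\|\nabla v_0-(P^*)^\varepsilon\nabla\bar u\|\le C\varepsilon^{1/2}.$$
Freezing $\nabla\bar u$ on each cell and using the ellipticity of $\hat a$, we obtain
$$\int|b^\varepsilon|^2\big(|\nabla u_0|^2+|\nabla v_0|^2\big)\le C\theta^2I+C\varepsilon,$$
$$\int b^\varepsilon\nabla u_0\cdot\nabla v_0\ge\tfrac\lambda2\theta I-C\theta^2I-C\varepsilon .$$
In the second line, the cross terms are bounded by Young's inequality. For small $\theta$, (5.4) now gives
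$$c\,\theta\,\varepsilon^d\sum_{|k-n|\le c/\varepsilon}h_k\le C\varepsilon+C\|u^\varepsilon-\bar u\|. \tag{6.5}$$
An $O(\varepsilon)$ bound that is uniform in $n$ therefore forces $\sum_{|k-n|\le R}h_k\le C'R^{d-1}$. This completes the proof of Theorem 4. ∎

## 7. Proof of Corollary 5

**Upper bounds.** A dyadic decomposition gives
$$N(R)\le C+C\int_1^\infty\min(1,R/t)\,\omega(t)\,dt .$$
The table then follows from Theorems 2 and 3.

**Lower bounds.** Let $0<\nu\le1$ and $h_k=(1+|k|)^{-\nu}$. Every $a\in\mathcal A_h$ has $\omega(t)\le Ct^{-\nu}$. Write $g_\nu(R)=\log R$ if $\nu=1$, and $g_\nu(R)=R^{1-\nu}$ if $\nu<1$.

Take $\tau_0=0$ and $\tau_k=\theta h_k\operatorname{sgn}X_1(k)$ for $k\neq0$. Apply (6.4) with $n=0$ and $i=1$. For large $R$ its left side is at least $c\theta g_\nu(R)$. Since $\beta_r^2\le Cr^{-2\nu}\log(2r)$, we have
$$\sum_r\beta_r<\infty,\qquad \sum_{r\le KR}r\beta_r^2=o\big(g_\nu(R)\big).$$
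Hence $\sup_{B_{KR}}|w_{\xi^1}|\ge c\theta g_\nu(R)$ for large $R$. By Lemma 6.2, the norm of the map $f\mapsto\nabla\mathcal R^\varepsilon|_{\Omega_1}$ is at least $c\theta\,\varepsilon g_\nu(1/\varepsilon)$ for small $\varepsilon$. For $\nu<1$, the $L^2$ lower bound of order $\varepsilon^\nu$ follows from (6.5) with $n=0$.

**Goudey's classes.** An element of $\mathcal B^p$ has uniformly bounded $L^p$ norms on the Voronoi cells of Goudey's point set.

Suppose that $y$ lies in the cell of a point $x'$. Comparison with a fixed point of the set gives $|x'|\le2|y|+C$, and hypotheses (H2)–(H3) of [11] give $|y|\le C(1+|x'|)$. Each dyadic shell contains boundedly many points of the set [11, Proposition 3], so it meets boundedly many cells. Therefore
$$\sup_{j\ge0}\|b\|_{L^p(\{2^j\le|y|<2^{j+1}\})}<\infty .$$

If $|x|\ge2t$, the ball $B_t(x)$ meets at most three shells, and Hölder's inequality gives $\int_{B_t(x)}|b|\le Ct^{d-d/p}$. Otherwise $B_t(x)\subset B_{3t}$, and summing a geometric series over the shells gives the same bound. Since $\rho$ is bounded for Hölder $a_0$, we conclude that $\omega(t)\le Ct^{-d/p}$.

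Finally, take
$$h_k=\frac1{(2+|k|)\log(2+|k|)} .$$
This sequence belongs to $\ell^d$ and satisfies the condition in Theorem 4(i), but $\sum_kh_k(1+|k|)^{1-d}=\infty$. Section 6.3 therefore provides a Hölder defect in $L^d$ with an unbounded corrector. This defect belongs to $\mathcal B^d$, with limiting profile zero. By Lemma 6.2, its expansion does not have rate $\varepsilon$. ∎
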